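\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Metatheorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T^d}
\def\dd{\,\mathrm d}
\def\eps{\varepsilon}
\def\sE{\mathscr E}
\def\sP{\mathscr P}
\def\sR{\mathscr R}
\def\sB{\mathscr B}
\def\sQ{\mathscr Q}
\def\sH{\mathscr H}
\def\mm{\mathfrak m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PV}{P.V.}

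\title[Sharp-interface limit of fractional Cahn-Hilliard systems]{The sharp-interface limit of fractional Cahn-Hilliard systems\\ and weak-strong uniqueness for Mullins-Sekerka flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how interfaces move in the Cahn-Hilliard system with diffusion $(-\Delta)^\sigma$ and interaction $(-\Delta)^s$. We work on the torus of any dimension, with polynomial or logarithmic potentials, and allow all $s,\sigma\in(0,1]$ with $\sigma+\min\{s,1/2\}>1$. As the interface width vanishes, solutions converge to a flow of Mullins-Sekerka type for as long as this flow is smooth. The Gibbs-Thomson law involves the fractional mean curvature if $s<1/2$, and the classical one if $s\ge1/2$. The initial data only need to converge together with their energies.

The main step is a weak-strong uniqueness theorem for the limit flows, in a class of solutions defined globally in time. Its proof adds to the relative energy a cubic functional that counts wrongly ordered triples of points, and uses no regularity theory for the weak interface.
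\end{abstract}

\maketitle
{\parskip=0em \tableofcontents}

\section{Introduction}

In the model of Cahn and Hilliard \cite{CH}, the two phases of a binary mixture are separated by a layer of small width $\eps$. What is observed macroscopically is the motion of this layer. For the classical equation, Pego \cite{Pego} found formally that the motion is governed by the Mullins-Sekerka flow, and Alikakos, Bates, and Chen \cite{ABC} proved it. Long-range interactions and anomalous diffusion lead to variants in which the Laplacians are replaced by fractional operators. Davoli, Gavioli, and Lombardini \cite{DGL} constructed solutions for a large class of such systems. It is then natural to ask which law of motion these solutions describe.

We study this question on $\T=\R^d/\mathbb Z^d$ for the system
\begin{align}
\partial_tu+(-\Delta)^\sigma w=0&\qquad\text{in }\T\times(0,T),\label{CH1}\\
w=a_\eps\big((-\Delta)^su+\eps^{-2s}F'(u)\big)&\qquad\text{in }\T\times(0,T).\label{CH2}
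\end{align}
Here $F$ is a possibly singular potential with wells at $\pm1$. The factor $a_\eps$ fixes the time scale:
$$
a_\eps=1\ \text{ if }s<\tfrac12,\qquad a_\eps=|\log\eps|^{-1}\ \text{ if }s=\tfrac12,\qquad a_\eps=\eps^{2s-1}\ \text{ if }s>\tfrac12.
$$
The system is the $H^{-\sigma}$-gradient flow of
$$
\sE_\eps(u)\coloneqq a_\eps\Big(\frac12\int_{\T}|(-\Delta)^{s/2}u|^2\dd x+\eps^{-2s}\int_{\T}F(u)\dd x\Big).
$$
By \cite{SV}, the $\Gamma$-limit $\sP$ of these energies is a multiple of the fractional perimeter if $s<1/2$, and of the classical perimeter if $s\ge1/2$. The candidate limit evolution is the $H^{-\sigma}$-gradient flow of $\sP$. For a function $\chi$ with values $\pm1$ and interface $\Gamma$, it reads
\begin{equation}\label{MS}
\partial_t\chi+(-\Delta)^\sigma w=0\quad\text{in }\T\times(0,T),\qquad w=H_\Gamma\quad\text{on }\Gamma(t),
\end{equation}
where $H_\Gamma$ is the corresponding fractional or classical mean curvature. If $\sigma=1$ and $s\ge1/2$, this is the ordinary Mullins-Sekerka flow.

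We prove convergence to \eqref{MS}. The main features of the result are the following:
\begin{itemize}
\item it covers all exponents $s\in(0,1]$, including the critical one $s=1/2$, and all dimensions;
\item the diffusion may be fractional too, and the potential may be logarithmic;
\item no particular profile is imposed on the initial data;
\item convergence of the energies at positive times is a conclusion, and nothing is assumed about the regularity of the limit of the diffuse interfaces.
\end{itemize}

\subsection{Overview of the main results}

We state the results informally here, and rigorously in Section~\ref{sec:main}. Throughout, $\sigma+\min\{s,1/2\}>1$. This condition makes the product $w\nabla\chi$, and hence the Gibbs-Thomson law, meaningful at the regularity given by the energy.

\begin{result}\label{meta1}
Let $(\chi^*,w^*)$ be a smooth solution of \eqref{MS} on $[0,T]$. If $u_\eps(0)\to\chi^*(0)$ and $\sE_\eps(u_\eps(0))\to\sP(\chi^*(0))$, then the solutions of \eqref{CH1}--\eqref{CH2} satisfy
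$$
u_\eps(t)\to\chi^*(t)\quad\text{and}\quad\sE_\eps(u_\eps(t))\to\sP(\chi^*(t))\qquad\text{uniformly on }[0,T].
$$
\end{result}

This follows from two statements about \emph{dissipative solutions} of \eqref{MS}. These carry an energy $E(t)\ge\sP(\chi(t))$, and satisfy the Gibbs-Thomson law up to an error bounded linearly by $E(t)-\sP(\chi(t))$.

\begin{result}
For data of bounded energy, the solutions of \eqref{CH1}--\eqref{CH2} subconverge to a dissipative solution on every time interval, regardless of singularities.
\end{result}

\begin{result}\label{meta3}
A dissipative solution and a smooth solution of \eqref{MS} with the same initial datum and the same initial energy coincide.
\end{result}

We do not treat physical boundaries or the range $\sigma+\min\{s,1/2\}\le1$, and we obtain no rate of convergence. The smooth solution in Metatheorem~\ref{meta1} is a hypothesis. Its short-time existence is classical for the ordinary Mullins-Sekerka flow \cite{CHY,ES}, and we do not prove it for the other flows.

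\subsubsection{Scheme of the proof}
The heart of the paper is Metatheorem~\ref{meta3}. Let $B$ be a velocity field transporting $\chi^*$. We look for a time-dependent functional $\Psi$ which touches $\sP$ from below at $\chi^*$, and we differentiate $E-\Psi(\chi)$ in time. After completing a square, the dangerous term is
\begin{equation}\label{danger}
\big\|D\Psi(\chi)-(-\Delta)^{-\sigma}(B\cdot\nabla\chi)\big\|_{\dot H^\sigma}^2 .
\end{equation}
The obvious choice $D\Psi=w^*$ fails. The potential in \eqref{danger} is singular along the interface of $\chi$, whereas $w^*$ is singular along that of $\chi^*$. If the two interfaces are at distance $\delta$, then \eqref{danger} has size $\delta^{2\sigma-1}$, while a Gr\"onwall argument needs $\delta^2$.

We therefore make the singularity of $D\Psi(\chi)$ follow $\chi$. If $v$ is the mollification at scale $\ell$ of a flat interface, then $1-v^2$ is a bump of width $\ell$ around it. A superposition of such bumps over all scales reproduces the singularity in \eqref{danger}. Since $1-v^2$ is the derivative of a cubic polynomial, this superposition is the differential of a cubic functional. The functional costs little energy because of an elementary identity: if $\chi_1\le\chi_2\le\chi_3$ belong to $\{\pm1\}$, then
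\begin{equation}\label{magic}
\chi_1\chi_2\chi_3=\chi_1-\chi_2+\chi_3 .
\end{equation}
Up to a linear term, it thus sees only those triples of points on which $\chi$ is not monotone across the smooth interface. These are controlled by the relative energy.

\subsection{Related literature on sharp-interface limits}

For $s=\sigma=1$, the proof in \cite{ABC} uses matched asymptotics and specially constructed data. X.~Chen \cite{Chen} obtained varifold solutions globally in time. Le \cite{Le1,Le2} treated energetically well-prepared data for $d\le3$, assuming that the limit of the diffuse interfaces is smooth.

The closest result to Metatheorem~\ref{meta3} is due to Fischer, Hensel, Laux, and Simon \cite{FHLS}. They prove weak-strong uniqueness for the ordinary Mullins-Sekerka flow in bounded domains of dimension two and three, for the integer rectifiable solutions of \cite{HS}. Their proof reduces to times at which the weak interface is a $C^1$ graph, and solves auxiliary problems in the weak phases. Our argument needs neither integrality nor this reduction, which is why it works in all dimensions and for nonlocal operators. The two classes of solutions are not nested, since \cite{FHLS} allows two different potentials.

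We borrow relative energies and gradient-flow calibrations from \cite{FH,FHLS0}, and the calibration of the fractional perimeter from Cabr\'e \cite{Cab} and Pagliari \cite{Pag}. Bounding a defect stress by a defect energy is familiar from fluid mechanics \cite{BDS}.

For fractional Cahn-Hilliard systems at fixed $\eps$ we refer to \cite{ABG,ASS,DGL,BGS}. The stationary limit for $s<1/2$ was studied by Millot, Sire, and Wang \cite{MSW}. Moving fronts were obtained for the fractional Allen-Cahn equation, see, e.\,g., \cite{IS,HP}, where a comparison principle is available. We know of no published sharp-interface limit for \eqref{CH1}--\eqref{CH2} with $s<1$ or $\sigma<1$.

\section{Preliminaries and assumptions}

\subsection{Notation}
Integrals without a domain are over $\T$. We write $\mm(u)=\int u$, and $U_r(x)$ for a ball. We set
$$
(u,v)_\alpha\coloneqq\sum_{k\in2\pi\mathbb Z^d\setminus\{0\}}|k|^{2\alpha}\hat u(k)\overline{\hat v(k)},\qquad[u]_\alpha^2\coloneqq(u,u)_\alpha .
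$$
Negative powers of $-\Delta$ are defined to vanish on constants. For $s<1$,
$$
[u]_s^2=\frac12\iint K(x-y)|u(x)-u(y)|^2\dd x\dd y,\qquad K(z)\coloneqq c_{d,s}\sum_{j\in\mathbb Z^d}|z+j|^{-d-2s}.
$$
For a smooth vector field $X$ we define
$$
L_X\coloneqq(\dv X)(-\Delta)^s+\big[X\cdot\nabla,(-\Delta)^s\big].
$$
This is a classical pseudodifferential operator of order $2s$, with principal symbol
\begin{equation}\label{symbol}
|k|^{2s}\big(\dv X-2s\,\nabla X:\omega\otimes\omega\big),\qquad\omega=k/|k|.
\end{equation}
Integration by parts gives $\frac12\langle L_Xu,u\rangle=-\langle(-\Delta)^su,X\cdot\nabla u\rangle$ for $u\in H^{1+s}$.

\subsection{Assumptions on the exponents and on the potential}

The following is in force throughout the paper.

\begin{hypo}\label{hyp}
We assume that
\begin{enumerate}[(i)]
\item $d\ge2$, $s,\sigma\in(0,1]$, and $\sigma+\kappa/2>1$, where $\kappa\coloneqq\min\{2s,1\}$;
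\item $F:\R\to[0,+\infty]$ is even and lower semicontinuous, and $F(z)+\frac{C_F}2z^2$ is convex for some $C_F>0$;
\item $F(\pm1)=0$, and $F(z)\ge c(|z|-1)^2$ for some $c>0$;
\item if $s\ge1/2$, then $F$ is of class $C^2$ near $[-1,1]$.
\end{enumerate}
\end{hypo}

In particular $\sigma>1/2$ and $\sigma>1-s$. The quartic potential is admissible. So is the logarithmic one, once it is normalized to vanish at its minima and these are moved to $\pm1$ by a dilation. For $s<1/2$ the double-obstacle potential is admissible as well. We denote by $\partial F(z)$ the subdifferential of the convex function in (ii), minus $C_Fz$.

\subsection{The diffuse system}

\begin{definition}
A \emph{weak solution} of \eqref{CH1}--\eqref{CH2}, with initial datum $u^0$ of finite energy, is a triple
$$
u\in L^\infty(0,T;H^s)\cap W^{1,2}(0,T;H^{-\sigma}),\qquad w\in L^2(0,T;H^\sigma),\qquad\zeta\in L^2(0,T;L^2),
$$
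such that $u(0)=u^0$, $\zeta\in\partial F(u)$ a.\,e., and the two equations hold for a.\,e.\ $t$ with $\zeta$ in place of $F'(u)$.
\end{definition}

For $s<1$ and $|\mm(u^0)|<1$, such solutions are provided by \cite[Theorem~4.5 and Section~4.3]{DGL}. Our results apply to any weak solution. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:basic}
Every weak solution conserves $\mm(u)$ and satisfies
\begin{equation}\label{enid}
\sE_\eps(u(t_2))+\int_{t_1}^{t_2}[w]_\sigma^2\dd t=\sE_\eps(u(t_1))\qquad\text{for }0\le t_1\le t_2\le T.
\end{equation}
For a.\,e.\ $t$ and every smooth $X$,
\begin{equation}\label{stress}
-\langle X\cdot\nabla u,w\rangle=a_\eps\Big(\frac12\langle L_Xu,u\rangle+\eps^{-2s}\int F(u)\dv X\Big).
\end{equation}
\end{lemma}

\subsection{The limit energy}

We use the following known one-dimensional result. It is proved in \cite{ABS} for $s=1/2$, in \cite{Gon,PV} for $1/2<s<1$, and in \cite{Mod} for $s=1$; see also \cite{SV}. Only the values of $F$ on $[-1,1]$ matter, because truncation lowers the energy.

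\begin{proposition}\label{prop:1d}
Let $s\ge1/2$. There is $c_*=c_*(s,F)>0$ such that, on every bounded interval $I$, the functionals
$$
a_\eps\Big(\frac12[u]^2_{H^s(I)}+\eps^{-2s}\int_IF(u)\Big)
$$
$\Gamma$-converge in $L^1(I)$ to $c_*$ times the number of jumps on $BV(I;\{\pm1\})$, and to $+\infty$ elsewhere. Here $[\,\cdot\,]_{H^s(I)}$ is the Gagliardo seminorm on $I\times I$, normalized to agree with the Fourier one for $I=\R$. For $s=1$ it is the $L^2$-norm of the derivative.
\end{proposition}

For $\chi:\T\to\{\pm1\}$ we set
$$
\sP(\chi)\coloneqq\frac12[\chi]_s^2\quad\text{if }s<\tfrac12,\qquad\qquad\sP(\chi)\coloneqq\frac{c_*}2|\nabla\chi|(\T)\quad\text{if }s\ge\tfrac12.
$$
In both cases $\sP$ controls the $H^{1-\sigma}$-norm, so $X\cdot\nabla\chi\in H^{-\sigma}$ when $\sP(\chi)<\infty$.

If $\Phi_\tau$ is the flow of $X$, we put $\delta\sP(\chi)[X]\coloneqq\frac{\dd}{\dd\tau}\big|_{\tau=0}\sP(\chi\circ\Phi_\tau^{-1})$. For $s<1/2$ this equals $\frac12\langle L_X\chi,\chi\rangle$, since both expressions are continuous quadratic forms on $H^s$ which agree on smooth functions.

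Suppose that $\Gamma=\partial\{\chi=1\}$ is smooth, with outer normal $\nu_\Gamma$. Then
$$
\delta\sP(\chi)[X]=2\int_\Gamma H_\Gamma\,X\cdot\nu_\Gamma\dd\mathcal H^{d-1},
$$
where $H_\Gamma(x)=-\PV\int K(x-y)\chi(y)\dd y$ if $s<1/2$ (see \cite[Section~6]{FFMMM}), and $H_\Gamma=\frac{c_*}2\dv_\Gamma\nu_\Gamma$ if $s\ge1/2$.

\section{The sharp-interface limit}

\subsection{Main results}\label{sec:main}

\begin{definition}[Classical solution]
A pair $(\chi^*,w^*)$ is a \emph{classical solution} of \eqref{MS} on $[0,T]$ if $\chi^*=\pm1$, the sets $\Gamma(t)=\partial\{\chi^*(t)=1\}$ form a smooth family of nonempty closed embedded hypersurfaces, and \eqref{MS} holds at every time.
\end{definition}

Up to a constant, $w^*(t)$ is the Riesz potential of a smooth density on $\Gamma(t)$. Since $\sigma>1/2$, it is continuous and belongs to $H^\sigma$.

\begin{definition}[Dissipative solution]\label{def:diss}
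A triple $(\chi,w,E)$ is a \emph{dissipative solution} of \eqref{MS} if
$$
\chi\in C([0,T];L^2(\T;\{\pm1\}))\cap W^{1,2}(0,T;H^{-\sigma}),\quad w\in L^2(0,T;H^\sigma),\quad E:[0,T]\to[0,\infty),
$$
and the following hold:
\begin{enumerate}[(i)]
\item $\partial_t\chi+(-\Delta)^\sigma w=0$ for a.\,e.\ $t$;
\item $\sP(\chi(t))\le E(t)$ for all $t$, and $E(t_2)+\int_{t_1}^{t_2}[w]_\sigma^2\dd t\le E(t_1)$ for all $t_1\le t_2$;
\item there is $C_0$ such that, for a.\,e.\ $t$ and every smooth $X$,
\begin{equation}\label{GT}
\big|\delta\sP(\chi)[X]+\langle X\cdot\nabla\chi,w\rangle\big|\le C_0\|\nabla X\|_\infty\big(E-\sP(\chi)\big).
\end{equation}
\end{enumerate}
\end{definition}

In the statements below, $(u_\eps,w_\eps,\zeta_\eps)$ are weak solutions of \eqref{CH1}--\eqref{CH2} with initial data $u^0_\eps$, and $\eps\to0$.

\begin{theorem}[Global in time limit]\label{thm:global}
Assume that $u^0_\eps\to\chi_0$ in $L^2$, that $\chi_0$ is not constant, and that $\sE_\eps(u^0_\eps)\to E_0<\infty$. Then there is a dissipative solution with $\chi(0)=\chi_0$ and $E(0)=E_0$ such that, along a subsequence,
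$$
u_\eps\to\chi\ \text{ in }C([0,T];L^2),\qquad w_\eps\rightharpoonup w\ \text{ in }L^2(0,T;H^\sigma),\qquad\sE_\eps(u_\eps(t))\to E(t)\ \text{ for all }t.
$$
\end{theorem}

\begin{theorem}[Weak-strong uniqueness]\label{thm:ws}
Let $(\chi^*,w^*)$ be a classical solution and $(\chi,w,E)$ a dissipative solution on $[0,T]$. If $\chi(0)=\chi^*(0)$ and $E(0)=\sP(\chi^*(0))$, then $\chi(t)=\chi^*(t)$ and $E(t)=\sP(\chi^*(t))$ for every $t$, and $w=w^*$.
\end{theorem}

\begin{theorem}[Convergence to the smooth flow]\label{thm:conv}
Let $(\chi^*,w^*)$ be a classical solution on $[0,T]$. Assume that $u^0_\eps\to\chi^*(0)$ in $L^2$ and $\sE_\eps(u^0_\eps)\to\sP(\chi^*(0))$. Then
$$
\sup_{t\in[0,T]}\Big(\|u_\eps(t)-\chi^*(t)\|_2+\big|\sE_\eps(u_\eps(t))-\sP(\chi^*(t))\big|\Big)+\int_0^T[w_\eps-w^*]_\sigma^2\dd t\to0,
$$
and $w_\eps\rightharpoonup w^*$ in $L^2(0,T;H^\sigma)$.
\end{theorem}

\begin{remark}
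The assumption on the data says that $u^0_\eps$ is a recovery sequence in the sense of $\Gamma$-convergence. For $s<1/2$ one can take $u^0_\eps=\chi^*(0)$. For $s\ge1/2$ the usual construction places a one-dimensional transition along the normals to $\Gamma(0)$, see \cite{SV}.
\end{remark}

\subsubsection{Proof of Theorem~\ref{thm:global}}
By \eqref{enid}, the energies and $\int_0^T[w_\eps]_\sigma^2\dd t$ are bounded.

\textbf{Step 1: a uniform Sobolev bound.}
Let $\sE_\eps(u)\le C$ and $\tilde u\coloneqq\sgn u$, with $\sgn0=1$. Hypothesis~\ref{hyp}\,(iii) gives
\begin{equation}\label{nearpm}
\|u-\tilde u\|_2^2\le C\eps^{2s}/a_\eps\to0 .
\end{equation}
We claim that $\|u\|_{H^\alpha}\le C$ for a fixed $\alpha>1-\sigma$. If $s<1/2$ we take $\alpha=s$.

Let $s\ge1/2$. Fix a coordinate direction $e$ and set $\varpi(r)\coloneqq\|u(\cdot+re)-u\|_2^2$, so that $\varpi(r)\le Cr^{2s}/a_\eps$. There is $r_\eps$ with
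$$
\varpi(r_\eps)+\|u-\tilde u\|_2^2\le Cr_\eps .
$$
Indeed, for $s>1/2$ take $r_\eps=\eps$. For $s=1/2$ we have $\int_0^1\varpi(r)r^{-2}\dd r\le C|\log\eps|$, so a suitable $r_\eps$ exists in $[\eps^{1/2},\eps^{1/4}]$.

The quantity $\|\tilde u(\cdot+re)-\tilde u\|_2^2=2\|\tilde u(\cdot+re)-\tilde u\|_1$ is subadditive in $r$. Hence $\varpi(jr_\eps)\le Cjr_\eps$ for all $j\in\mathbb N$. For $r\le r_\eps$ we have $\varpi(r)\le Cr^{2s}/a_\eps\le Cr|\log r|$. Together these give $\varpi(r)\le Cr|\log r|$ for all $r\le1/4$. The claim follows for every $\alpha<1/2$.

\textbf{Step 2: compactness.}
We bound the mean of $w_\eps$ as in \cite{Chen}. Mass is conserved and $|\mm(\chi_0)|<1$, so \eqref{nearpm} gives $\|u_\eps-\mm(u_\eps)\|_2\ge c>0$ for small $\eps$ and all $t$. By Step 1 there is a fixed $R$ such that the projection $u_\eps^R$ on the frequencies $0<|k|\le R$ has norm at least $c/2$. Choose $X=-\nabla(-\Delta)^{-1}u^R_\eps$ in \eqref{stress}. The right-hand side is bounded. The left-hand side is $\mm(w_\eps)\|u^R_\eps\|_2^2+O([w_\eps]_\sigma)$. Thus $w_\eps$ is bounded in $L^2(0,T;H^\sigma)$.

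By \eqref{CH1}, the Aubin-Lions-Simon lemma, and Helly's theorem, a subsequence converges as stated. Moreover $u_\eps\to\chi$ in $C([0,T];H^{1-\sigma})$, and $|\chi|=1$ by \eqref{nearpm}. Property (i) and the energy inequality of Definition~\ref{def:diss} follow. The remaining properties rest on the next lemma.

\begin{lemma}\label{lem:static}
Let $u_\eps,w_\eps$ be time-independent, with $u_\eps\to\chi$ in $H^{1-\sigma}$ and $\sE_\eps(u_\eps)\to E<\infty$. Then $\sP(\chi)\le E$. If moreover \eqref{stress} holds and $w_\eps$ is bounded in $H^\sigma$, then for every smooth $X$
$$
\limsup_{\eps\to0}\big|\delta\sP(\chi)[X]+\langle X\cdot\nabla u_\eps,w_\eps\rangle\big|\le C(d)\|\nabla X\|_\infty\big(E-\sP(\chi)\big).
$$
\end{lemma}

\begin{proof}
We may pass to subsequences freely. Put $z_\eps=u_\eps-\chi$ if $s<1/2$, and $z_\eps=u_\eps$ otherwise. Then $\sqrt{a_\eps}\,z_\eps$ tends to zero weakly in $H^s$. By the theorem on microlocal defect measures \cite{Ger,Tar}, there is a finite measure $\mu\ge0$ on $\T\times S^{d-1}$ such that
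$$
\frac{a_\eps}2\langle Lz_\eps,z_\eps\rangle\to\int l(x,\omega)\dd\mu
$$
for every classical operator $L$ of order $2s$ with principal symbol $l$. Let $\mu_F$ be the weak limit of $a_\eps\eps^{-2s}F(u_\eps)\dd x$. Define the measures on $\T$
$$
\bar\mu\coloneqq\mu(\,\cdot\times S^{d-1})+\mu_F,\qquad\mathsf T\coloneqq\bar\mu\,\mathrm{Id}-2s\int_{S^{d-1}}\omega\otimes\omega\,\mu(\,\cdot\,,\mathrm d\omega).
$$
Clearly $|\mathsf T|\le C(d)\bar\mu$.

If $s<1/2$, the mixed terms vanish by weak convergence. So $E=\sP(\chi)+\bar\mu(\T)$, and by \eqref{symbol} the right-hand side of \eqref{stress} tends to $\delta\sP(\chi)[X]+\int\nabla X:\mathrm d\mathsf T$. This proves the lemma in that case.

Let $s\ge1/2$. Now $E=\bar\mu(\T)$, and the right-hand side of \eqref{stress} tends to $\int\nabla X:\mathrm d\mathsf T$.

\emph{Lower bounds in every direction.} Fix a unit vector $n$, a small ball $U$, and a cut-off $\varphi$ equal to $1$ on $U$. Regard $\varphi u_\eps$ as a compactly supported function on $\R^d$. By Plancherel's theorem, the integral of $[\varphi u_\eps]^2_{H^s(\R)}$ over the lines parallel to $n$ equals $\||n\cdot\nabla|^s(\varphi u_\eps)\|_2^2$. Approximating $|n\cdot\omega|^{2s}$ from above by smooth symbols, we get
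$$
\limsup_{\eps\to0}\frac{a_\eps}2\big\||n\cdot\nabla|^s(\varphi u_\eps)\big\|_2^2\le\int\varphi^2|n\cdot\omega|^{2s}\dd\mu .
$$
Apply Proposition~\ref{prop:1d} on a.\,e.\ such line, then Fatou's lemma and the slicing theorem for $BV$ functions \cite[Section~3.11]{AFP}. We find that $\chi\in BV$ and
$$
c_*\int_{\Sigma\cap U}|n\cdot\nu|\dd\mathcal H^{d-1}\le\int\varphi^2|n\cdot\omega|^{2s}\dd\mu+\int\varphi^2\dd\mu_F ,
$$
where $\Sigma$ is the reduced boundary of $\{\chi=1\}$ and $\nu$ is its normal.

Denote by $\mu_x$, $f(x)$, $\bar\mu_x$, $\mathsf T_x$ the densities of $\mu$, $\mu_F$, $\bar\mu$, $\mathsf T$ with respect to $\mathcal H^{d-1}|_\Sigma$. Here $\mu_x$ is a measure on $S^{d-1}$. Differentiate the last inequality for $n$ in a countable dense set, and then let $n\to\nu(x)$. This gives $\int|\nu\cdot\omega|^{2s}\dd\mu_x+f(x)\ge c_*$ for a.\,e.\ $x\in\Sigma$. Let $\Pi=\mathrm{Id}-\nu\otimes\nu$. Since $1-|\nu\cdot\omega|^{2s}\ge s|\Pi\omega|^2$, we obtain
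\begin{equation}\label{tang}
\bar\mu_x-c_*\ge s\int|\Pi\omega|^2\dd\mu_x\ge0 .
\end{equation}
In particular $\sP(\chi)\le E$.

\emph{The stress is tangential.} Suppose that \eqref{stress} holds and $w_\eps\rightharpoonup w_0$ in $H^\sigma$. Fix $1/2<\sigma'<\vartheta<\sigma$. Since $\chi\in H^{1-\sigma'}$ and $C^{0,\vartheta}$ acts on $H^{\sigma'}$ by multiplication,
$$
\Big|\int\nabla X:\mathrm d\mathsf T\Big|=|\langle\nabla\chi,w_0X\rangle|\le C\|X\|_{C^{0,\vartheta}} .
$$
This extends to $X\in C^1$. Given $\xi\in C^1(\T)$ and a smooth field $Y$, take $X=\delta\tanh(\xi/\delta)Y$. As $\delta\to0$, we have $X\to0$ in $C^{0,\vartheta}$, while $\nabla X\to\mathbf 1_{\{\xi=0\}}Y\otimes\nabla\xi$ pointwise and boundedly. Hence $\mathsf T\nabla\xi=0$ on $\{\xi=0\}$. Up to a null set, $\Sigma$ is covered by countably many $C^1$ hypersurfaces with normal $\nu$. Therefore $\mathsf T_x\nu=0$ a.\,e.\ on $\Sigma$.

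By symmetry,
$$
\mathsf T_x=\Pi\mathsf T_x\Pi=\bar\mu_x\Pi-2s\int\Pi\omega\otimes\Pi\omega\dd\mu_x .
$$
Thus \eqref{tang} yields $|\mathsf T_x-c_*\Pi|\le C(d)(\bar\mu_x-c_*)$. On the part singular with respect to $\mathcal H^{d-1}|_\Sigma$ we use $|\mathsf T|\le C(d)\bar\mu$. The lemma follows, because $\delta\sP(\chi)[X]=c_*\int_\Sigma\Pi:\nabla X\dd\mathcal H^{d-1}$.
\end{proof}

\textbf{Step 3: the Gibbs-Thomson law.}
Lemma~\ref{lem:static} gives $\sP(\chi(t))\le E(t)$ for every $t$. Fix $X$ and set
$$
y_\eps(t)\coloneqq\Big(\big|\delta\sP(\chi)[X]+\langle X\cdot\nabla u_\eps,w_\eps\rangle\big|-C(d)\|\nabla X\|_\infty\big(E-\sP(\chi)\big)\Big)_+ .
$$
These functions are uniformly bounded, by \eqref{stress}. For each $M$, the lemma shows that $y_\eps\mathbf 1_{\{\|w_\eps\|_{H^\sigma}\le M\}}\to0$ a.\,e. The set of times at which $\|w_\eps\|_{H^\sigma}>M$ has measure at most $C/M^2$. Hence $y_\eps\to0$ in $L^1(0,T)$. Since $\langle X\cdot\nabla u_\eps,w_\eps\rangle\rightharpoonup\langle X\cdot\nabla\chi,w\rangle$ in $L^2(0,T)$, we get \eqref{GT} for a.\,e.\ $t$. A countable dense set of fields $X$ concludes the proof.\qed

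\subsubsection{Proof of Theorem~\ref{thm:conv}}
By Theorems~\ref{thm:global} and~\ref{thm:ws}, every subsequence has a further subsequence converging to $(\chi^*,w^*,\sP(\chi^*))$. So the whole family converges. The energies are monotone in time and their limit is continuous, hence they converge uniformly. A classical solution satisfies $\frac{\dd}{\dd t}\sP(\chi^*)=\langle\partial_t\chi^*,w^*\rangle=-[w^*]^2_\sigma$. Thus \eqref{enid} gives $\int_0^T[w_\eps]_\sigma^2\dd t\to\int_0^T[w^*]_\sigma^2\dd t$, which upgrades the weak convergence.\qed

\section{Weak-strong uniqueness}

This section contains the proof of Theorem~\ref{thm:ws}. In Steps 1--6, $\chi$ is an arbitrary function with values $\pm1$ and $\sP(\chi)<\infty$. The constants depend on the classical solution, but not on $\chi$ or on time. The scale $\ell$ is always smaller than a constant determined by the classical solution.

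\subsection{Calibration of the smooth flow}

\textbf{Step 1: a transported foliation.}
Given $t_0$, choose a smooth $\phi_0$ with $\sgn\phi_0=\chi^*(t_0)$ and $\nabla\phi_0\ne0$ on $\{|\phi_0|\le4\}$. We work on an interval $[t_0,t_1]$ during which $\Gamma(t)\subset\{|\phi_0|<1/2\}$. By compactness, finitely many consecutive intervals of this kind cover $[0,T]$. It is therefore enough to prove the theorem on one of them.

Let $\mathsf d$ be the signed distance to $\Gamma(t)$, and $B_0=-\partial_t\mathsf d\,\nabla\mathsf d$. Let $B$ be a smooth field supported in $\{|\phi_0|<1\}$ which equals $B_0-\mathsf d(\dv B_0)\nabla\mathsf d$ near $\Gamma(t)$. Its flow transports $\chi^*$, and $\dv B=0$ on $\Gamma(t)$. Let $\phi$ be the transport of $\phi_0$, and write $D_t=\partial_t+B\cdot\nabla$. Then
$$
D_t\phi=0,\qquad\chi^*=\sgn\phi,\qquad\operatorname{supp}B\subset\{|\phi|<1\},\qquad|\dv B|\le C|\phi| .
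$$
On $\{|\phi|\le4\}$ the normal $n\coloneqq\nabla\phi/|\nabla\phi|$ is smooth. We set $V\coloneqq B\cdot n$, extended by zero, and $\chi^b\coloneqq\sgn(\phi-b)$.

Let $\Phi_\tau$ be the flow of $B$ from time $t$ to time $t+\tau$. For a time-dependent functional $\mathscr F_t$ we write
$$
\dot{\mathscr F}(\chi)\coloneqq\frac{\dd}{\dd\tau}\Big|_{\tau=0}\mathscr F_{t+\tau}(\chi\circ\Phi_\tau^{-1}).
$$
Finally, put
$$
\rho\coloneqq\chi-\chi^*,\qquad\sB\coloneqq\int|\rho||\phi| .
$$
For a ball $U$ of radius $2\ell$ and any $r>0$ we have $|U\cap\{|\phi|\le r\}|\le Cr\ell^{d-1}$. Hence $\int_U|\rho|\le Cr\ell^{d-1}+r^{-1}\int_U|\rho||\phi|$. Optimizing in $r$, and arguing in the same way on $\T$, we get
\begin{equation}\label{trace}
\Big(\fint_U|\rho|\Big)^2\le\frac C\ell\fint_U|\rho||\phi|,\qquad\|\rho\|_1^2\le C\sB .
\end{equation}

\textbf{Step 2: the excess.}
Call a pair $(x,y)$ \emph{inverted} if $(\chi(x)-\chi(y))(\phi(x)-\phi(y))<0$. Call it \emph{bad} if it is inverted, or if $\chi(x)\ne\chi(y)$ and $|\phi(x)|,|\phi(y)|\ge2$. We define
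$$
I_\ell\coloneqq\ell^{-d}\big|\{(x,y)\text{ bad}:\ |x-y|\le4\ell\}\big| .
$$

\begin{lemma}\label{lem:cal}
There is a smooth function $h(x,t)$, equal to $H_\Gamma$ on $\Gamma(t)$, such that $\sR(\chi)\coloneqq\sP(\chi)-\int\chi h$ satisfies
$$
\sR\ge0,\qquad\sR(\chi^*)=0,\qquad|\dot\sR|\le C\sR,\qquad I_\ell\le C\ell^\kappa\sR .
$$
\end{lemma}

\begin{proof}
Let $\gamma:\R\to[0,1]$ be smooth, with $\gamma=1$ on $(-\infty,1]$ and $\gamma=0$ on $[3,\infty)$.

\emph{The case $s<1/2$.} Set
\begin{equation}\label{hdef}
\Xi(x,y)\coloneqq\sgn(\phi(x)-\phi(y))\,\gamma(\phi(x)\phi(y)),\qquad h(x)\coloneqq\PV\int K(x-y)\Xi(x,y)\dd y .
\end{equation}
In Appendix~\ref{app} we check that $h$ is smooth and that the principal value converges uniformly. Clearly $h=H_\Gamma$ on $\Gamma$. Since $\Xi$ is antisymmetric,
$$
\sR=\frac12\iint K(x-y)\Upsilon(x,y)\dd x\dd y,\qquad\Upsilon\coloneqq|\chi(x)-\chi(y)|-\Xi(x,y)(\chi(x)-\chi(y))\ge0 .
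$$
The function $\Upsilon$ vanishes a.\,e.\ if $\chi=\chi^*$. It is at least $2$ on bad pairs with $|x-y|\le4\ell$, which bounds $I_\ell$. After the change of variables $\Phi_\tau$, the function $\Upsilon$ is unchanged, and the kernel becomes $K(\Phi_\tau x-\Phi_\tau y)$ times two Jacobians. The $\tau$-derivative of this kernel is bounded by $CK$, which bounds $\dot\sR$.

\emph{The case $s\ge1/2$.} Set $h\coloneqq-\frac{c_*}2\dv(\gamma(\phi^2)n)$ and $\nu=\nabla\chi/|\nabla\chi|$. Then $h=H_\Gamma$ on $\Gamma$, and
$$
\sR=\frac{c_*}2\int\Big(1-\gamma(\phi^2)+\frac{\gamma(\phi^2)}2|\nu-n|^2\Big)\dd|\nabla\chi| .
$$
This gives the first two claims. Under $\Phi_\tau$, the measure is multiplied by a factor with bounded $\tau$-derivative. The vectors $\nu$ and $n$ are both moved by the same smooth map $e\mapsto D\Phi_\tau^{-T}e/|D\Phi_\tau^{-T}e|$ of the sphere. Hence $|\dot\sR|\le C\sR$.

On $\{\phi^2\ge3\}$ the excess controls $|\nabla\chi|$. So the close bad pairs with $|\phi(x)|,|\phi(y)|\ge2$ contribute at most $C\ell\sR$ to $I_\ell$. The other close bad pairs are inverted and lie in $\{|\phi|\le3\}$, where $\sR$ controls $\int|\nu-n|^2\dd|\nabla\chi|$. Cover this set by finitely many charts whose last coordinate is $\phi$. The last integral changes by at most a constant factor, so we may assume that $\phi=x_d$ and $n=e_d$. Now
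$$
\int(\chi(x+z)-\chi(x))_-\dd x\le\int(z\cdot\nu)_-\dd|\nabla\chi|,\qquad\int_{\{z_d>0,\ |z|\le C\ell\}}(z\cdot\nu)_-\dd z\le C\ell^{d+1}|\nu-e_d|^2 .
$$
The second bound holds because the integrand is supported in a wedge of angle $C|\nu-e_d|$, on which it is at most $C\ell|\nu-e_d|$. Integrating the first bound in $z$ gives $I_\ell\le C\ell\sR$.
\end{proof}

\textbf{Step 3: an interpolation inequality.}
Fix a smooth, radially nonincreasing $\eta$ on $\R^d$, with unit integral and $\{\eta>0\}=U_1(0)$. Let $\eta_\ell=\ell^{-d}\eta(\cdot/\ell)$. We claim that
\begin{equation}\label{interp}
\sB\le C\ell^\kappa\sR+C\|\eta_\ell*\rho\|_2^2 ,
\end{equation}
with $C$ independent of $\ell$.

Suppose $\rho(x)=-2$, that is, $\phi(x)>0$ and $\chi(x)=-1$. Let $Z(x)$ be the set $\{y\in U_\ell(x):0<\phi(y)<\phi(x)\}$ if $\phi(x)\le3$, and the ball $U_\ell(x)$ otherwise. Then
$$
|Z(x)|\ge c\ell^{d-1}\min\{\ell,\phi(x)\}\ge c\ell^d\phi(x).
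$$
For each $y\in Z(x)$, either $(x,y)$ is bad or $\rho(y)=\rho(x)$. The case $\rho(x)=2$ is symmetric. The kernel $k_\ell=\eta_\ell*\eta_\ell$ is at least $c\ell^{-d}$ on $U_\ell(0)$, so
$$
\sB\le CI_\ell+C\iint k_\ell(x-y)\big(\rho(x)\rho(y)\big)_+\dd x\dd y .
$$
Every pair with $\rho(x)\rho(y)<0$ is inverted. Therefore the positive part can be dropped at the cost of another $CI_\ell$. This proves \eqref{interp}.

\subsection{The cubic correction}

\textbf{Step 4: the transport potential, scale by scale.}
Our aim is to describe
$$
p[\chi]\coloneqq(-\Delta)^{-\sigma}(B\cdot\nabla\chi).
$$
Note that $w^*=p[\chi^*]+\mm(w^*)$.

Let $G(r)\coloneqq\int\eta(z)\sgn(r-z_d)\dd z$ be the profile of a mollified flat interface. The function $1-G^2$ is smooth, even, and supported in $[-1,1]$. Its Fourier transform is thus even and entire. By the Paley-Wiener theorem, the formula $\hat\theta(k)=\frac12\widehat{(1-G^2)}(|k|)$ defines a smooth radial function $\theta$ supported in $\overline{U_1(0)}$. It satisfies
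\begin{equation}\label{radon}
2\int_{\{z_d=r\}}\theta\dd\mathcal H^{d-1}=1-G(r)^2 .
\end{equation}
We have $\hat\eta(k)\hat\theta(k)=\hat\jmath(|k|)$, where $j=\frac14G'*(1-G^2)$. As a convolution of symmetric nonincreasing functions, $j$ is maximal at $0$. The number $c_\sigma\coloneqq\int_0^\infty r^{2\sigma-1}\hat\jmath(r)\dd r$ is a positive multiple of $(-\partial_r^2)^{\sigma-1/2}j(0)$. Hence $c_\sigma>0$, and
$$
|k|^{-2\sigma}=c_\sigma^{-1}\int_0^\infty\ell^{2\sigma-1}\hat\eta(\ell k)\hat\theta(\ell k)\dd\ell\qquad\text{for }k\neq0 .
$$
For a small $\ell_0$, to be fixed in Step 5, define the finite measure $\mathrm d\lambda\coloneqq c_\sigma^{-1}\ell^{2\sigma-2}\mathbf 1_{(0,\ell_0)}\dd\ell$. Then
\begin{equation}\label{pdec}
p[\chi]=\int\eta_\ell*\big(\ell\,\theta_\ell*(B\cdot\nabla\chi)\big)\dd\lambda+S(B\cdot\nabla\chi),
\end{equation}
where $\theta_\ell=\ell^{-d}\theta(\cdot/\ell)$ and $S$ is the convolution with a smooth function. We compare the inner term with a nonlinear expression, by setting
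$$
f_\ell[\chi]\coloneqq V\big(1-(\eta_\ell*\chi)^2\big)-\ell\,\theta_\ell*(B\cdot\nabla\chi).
$$

\begin{lemma}\label{lem:f}
The functions $f_\ell[\chi^*]$ and $D_tf_\ell[\chi^*]$ are bounded in $C^{0,1}(\T)$, uniformly in $\ell$ and $t$. Moreover,
\begin{equation}\label{fest}
\big\|f_\ell[\chi]-f_\ell[\chi^*]\big\|_2^2\le C\ell^\kappa(\sR+\sB).
\end{equation}
\end{lemma}

\begin{proof}
The function $f_\ell[\chi]$ vanishes outside $\{|\phi|\le3/2\}$, so we consider points with $|\phi(x)|\le2$. We have
$$
\ell\,\theta_\ell*(B\cdot\nabla\chi)(x)=\int_{\R^d}\big(\nabla\theta(z)\cdot B(x-\ell z)-\ell\theta(z)\dv B(x-\ell z)\big)\chi(x-\ell z)\dd z .
$$
Consequently, for functions $\chi,\chi'$ bounded by $1$,
\begin{equation}\label{flip}
|f_\ell[\chi]-f_\ell[\chi']|(x)\le C\fint_{U_\ell(x)}|\chi-\chi'| .
\end{equation}

Next we evaluate $f_\ell$ on the leaves of the foliation. With $\alpha=(b-\phi(x))/\ell$,
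$$
\chi^b(x-\ell z)=\sgn\Big(\frac{\phi(x-\ell z)-\phi(x)}\ell-\alpha\Big).
$$
As a function of $z$ near $\overline{U_1(0)}$, the difference quotient is a submersion. It depends smoothly on $(x,t,\ell)$, up to $\ell=0$. Therefore
\begin{equation}\label{smooth}
\eta_\ell*\chi^b(x)\ \text{ and }\ f_\ell[\chi^b](x)\ \text{ are smooth functions of }(x,t,\ell,\alpha),\text{ up to }\ell=0 .
\end{equation}
At $\ell=0$ the interface is flat. There, with $r=-\alpha/|\nabla\phi(x)|$, both terms of $f_\ell[\chi^b]$ equal $V(x)(1-G(r)^2)$ by \eqref{radon}, and they cancel. Also, $f_\ell[\chi^b](x)=0$ if $\{\phi=b\}$ does not meet $\overline{U_\ell(x)}$. Hence
$$
f_\ell[\chi^b](x)=\ell\,\mathsf f\Big(x,t,\ell,\frac{b-\phi(x)}\ell\Big),
$$
where $\mathsf f$ is smooth and compactly supported in its last variable. Taking $b=0$ and recalling that $D_t\phi=0$, we obtain the first claim.

The same formula shows that $\partial_bf_\ell[\chi^b](x)$ is bounded. This derivative vanishes unless $\{\phi=b\}$ meets $\overline{U_\ell(x)}$. In that case the level set has area at least $c\ell^{d-1}$ in $U\coloneqq U_{2\ell}(x)$. By the coarea formula,
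\begin{equation}\label{fleaf}
|f_\ell[\chi^b]-f_\ell[\chi^*]|(x)\le C\ell\fint_U|\chi^b-\chi^*| .
\end{equation}

Finally, we approximate $\chi$ in $U$ by a leaf. By continuity there is $b$ such that the sets $U\cap\{\chi=1,\ \phi<b\}$ and $U\cap\{\chi=-1,\ \phi>b\}$ have the same measure. Their product consists of inverted pairs. Thus
$$
\fint_U|\chi-\chi^b|\le C\beta(x),\qquad\beta(x)^2\coloneqq\ell^{-2d}\big|\{\text{inverted pairs in }U\times U\}\big| .
$$
Combining this with \eqref{flip} and \eqref{fleaf},
$$
|f_\ell[\chi]-f_\ell[\chi^*]|(x)\le C\beta(x)+C\ell\fint_U|\rho| .
$$
We square and integrate in $x$. Since $\int\beta^2\le CI_\ell$, Lemma~\ref{lem:cal} and \eqref{trace} bound the result by $C\ell^\kappa\sR+C\ell\sB$.
\end{proof}

\textbf{Step 5: counting triples.}
For points $x_1,x_2,x_3$ write $\chi_i=\chi(x_i)$ and $\xi_{ij}=\sgn(\phi(x_i)-\phi(x_j))$, and let
$$
\Theta\coloneqq\chi_1\xi_{12}\xi_{13}+\chi_2\xi_{21}\xi_{23}+\chi_3\xi_{31}\xi_{32}-\chi_1\chi_2\chi_3 .
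$$
When the values $\phi(x_i)$ are distinct, the coefficient of $\chi_i$ is $-1$ for the point with the middle value, and $+1$ for the other two. By \eqref{magic}, $\Theta=0$ unless the triple contains an inverted pair. We define
$$
\sQ(\chi)\coloneqq\int\sQ_\ell(\chi)\dd\lambda,\qquad\sQ_\ell(\chi)\coloneqq\frac13\int V(x)\iiint\Theta\,\prod_{i=1}^3\eta_\ell(x-x_i)\dd x_i\,\dd x .
$$
Then $\sQ(\chi^*)=0$ and $|\sQ_\ell|\le CI_\ell$.

Change all four variables by $\Phi_\tau$. This leaves $\Theta$ invariant. The $\tau$-derivative of the remaining factor is bounded by $C\ell^{-3d}$, and vanishes unless $|x-x_i|\le\ell$ for each $i$. So $|\dot\sQ_\ell|\le CI_\ell$ as well. By Lemma~\ref{lem:cal}, we can now fix $\ell_0$ so small that
\begin{equation}\label{Qest}
|\sQ|\le\tfrac12\sR,\qquad|\dot\sQ|\le C\sR .
\end{equation}

Carrying out the integrations, we see that $\sQ_\ell$ is a smooth polynomial functional:
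$$
\sQ_\ell(\chi)=\int\chi\,q_\ell-\frac13\int V(\eta_\ell*\chi)^3,\qquad q_\ell(x)\coloneqq\Big[\eta_\ell*\big(V(\eta_\ell*\chi^b)^2\big)(x)\Big]_{b=\phi(x)} .
$$
By \eqref{smooth}, $q_\ell(x)$ is smooth in $(x,t,\ell)$ up to $\ell=0$. Integrating the differentials of the $\sQ_\ell$, we obtain the bounded function
\begin{equation}\label{qdef}
q[\chi]\coloneqq\int\Big(q_\ell-\eta_\ell*\big(V(\eta_\ell*\chi)^2\big)\Big)\dd\lambda .
\end{equation}
The definition of $q_\ell$ shows that $q[\chi^*]=0$ on $\Gamma$.

We will use twice the estimate
\begin{equation}\label{sum}
\int\|\eta_\ell*z_\ell\|_{H^\sigma}\dd\lambda\le C\sup_\ell\ell^{-\kappa/2}\|z_\ell\|_2 ,
\end{equation}
valid for any family $z_\ell\in L^2$. It holds because $\int_0^1\ell^{\sigma-2+\kappa/2}\dd\ell<\infty$, which is Hypothesis~\ref{hyp}\,(i).

As a first application, note that
$$
1-(\eta_\ell*\chi)^2(x)=\frac12\iint\eta_\ell(x-y)\eta_\ell(x-y')|\chi(y)-\chi(y')|^2\dd y\dd y'\in[0,1].
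$$
Hence $\|1-(\eta_\ell*\chi)^2\|_2^2\le C\ell^\kappa\sP(\chi)$. So the integral \eqref{qdef} converges in $H^\sigma$, uniformly for bounded $\sP(\chi)$.

Subtracting \eqref{qdef} from \eqref{pdec}, we arrive at the key identity
\begin{equation}\label{key}
p[\chi]-q[\chi]=\int\Big(\eta_\ell*V-q_\ell-\eta_\ell*f_\ell[\chi]\Big)\dd\lambda+S(B\cdot\nabla\chi).
\end{equation}

\subsection{The relative energy}

\textbf{Step 6: construction and properties.}
Let
$$
g\coloneqq w^*-q[\chi^*]=p[\chi^*]-q[\chi^*]+\mm(w^*).
$$
On $\Gamma$ we have $g=w^*=H_\Gamma=h$. This is the only place where the Gibbs-Thomson law for the classical solution enters the construction.

We claim that $g$ and $D_tg$ are bounded in $C^{0,1}(\T)$. In \eqref{key} with $\chi=\chi^*$, all terms other than the one containing $f\coloneqq f_\ell[\chi^*]$ are smooth. For that term we write
$$
D_t(\eta_\ell*f)(x)=\eta_\ell*(D_tf)(x)+\int\eta_\ell(x-y)(B(x)-B(y))\cdot\nabla f(y)\dd y .
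$$
The last integral is bounded in $C^{0,1}$ by $C\|\nabla f\|_\infty$. Lemma~\ref{lem:f} thus proves the claim for $g-\mm(w^*)$. By dominated convergence in $\ell$, this function is $C^1$ along the trajectories of $B$. Evaluating $g=h$ along one trajectory contained in $\Gamma$ shows that $\mm(w^*)$ is $C^1$ in time. The claim follows.

Since $\Gamma$ is transported, both $h-g$ and $D_t(h-g)$ vanish on it. Therefore
\begin{equation}\label{hg}
|h-g|+|D_t(h-g)|\le C_1|\phi| .
\end{equation}
By \eqref{interp}, we can fix $\ell_1$ and $\Lambda$ such that $(C_1+1)\sB\le\frac14\sR+\frac\Lambda2\|\eta_{\ell_1}*\rho\|_2^2$. We define
$$
\Psi(\chi)\coloneqq\sP(\chi^*)+\int\rho g+\sQ(\chi)-\frac\Lambda2\|\eta_{\ell_1}*\rho\|_2^2,\qquad\psi[\chi]\coloneqq g+q[\chi]-\Lambda\,\eta_{\ell_1}*\eta_{\ell_1}*\rho .
$$
The function $\psi[\chi]$ is the differential of $\Psi$. It is bounded, uniformly in $\chi$.

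\begin{proposition}\label{prop:Psi}
We have $\Psi(\chi^*)=\sP(\chi^*)$, and
\begin{align}
\sP(\chi)-\Psi(\chi)&\ge\tfrac14\sR+\sB,\label{P1}\\
\big|\delta\sP(\chi)[B]-\dot\Psi(\chi)\big|&\le C(\sR+\sB),\label{P2}\\
\big[\psi[\chi]-p[\chi]\big]_\sigma^2&\le C(\sR+\sB).\label{P3}
\end{align}
\end{proposition}

\begin{proof}
The first claim is clear. Since $\sR(\chi^*)=0$,
$$
\sP(\chi)-\Psi(\chi)=\sR+\int\rho(h-g)-\sQ+\frac\Lambda2\|\eta_{\ell_1}*\rho\|_2^2 .
$$
Now \eqref{P1} follows from \eqref{Qest}, \eqref{hg}, and the choice of $\ell_1$ and $\Lambda$.

For \eqref{P2} we differentiate this identity along the flow, which also transports $\chi^*$. The first and third terms give $O(\sR)$, by Lemma~\ref{lem:cal} and \eqref{Qest}. The second gives $\int\rho\big(D_t(h-g)+(h-g)\dv B\big)$, which is $O(\sB)$ by \eqref{hg}. The last one is a quadratic form in $\rho$ with a smooth kernel. It gives $O(\|\rho\|_1^2)$, which is $O(\sB)$ by \eqref{trace}.

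Finally, \eqref{key} yields
$$
\psi[\chi]-p[\chi]=\mm(w^*)+\int\eta_\ell*\big(f_\ell[\chi]-f_\ell[\chi^*]\big)\dd\lambda-S(B\cdot\nabla\rho)-\Lambda\,\eta_{\ell_1}*\eta_{\ell_1}*\rho .
$$
The constant does not affect the seminorm. The integral is estimated by \eqref{sum} and \eqref{fest}. The last two terms are bounded in $H^\sigma$ by $C\|\rho\|_1$. This proves \eqref{P3}.
\end{proof}

\textbf{Step 7: Gr\"onwall's argument.}
Let now $(\chi,w,E)$ be the dissipative solution, and set $\sH(t)\coloneqq E(t)-\Psi_t(\chi(t))$. Then $\sH$ is bounded, $\sH(t_0)=0$, and by \eqref{P1}
\begin{equation}\label{coer}
\sH\ge\big(E-\sP(\chi)\big)+\tfrac14\sR+\sB .
\end{equation}
Write $\psi=\psi[\chi(t)]$ and $p=p[\chi(t)]$. The map $t\mapsto\Psi_t(\chi(t))$ is absolutely continuous, with
\begin{equation}\label{chain}
\frac{\dd}{\dd t}\Psi_t(\chi(t))=\dot\Psi(\chi)+\langle\partial_t\chi+B\cdot\nabla\chi,\psi\rangle .
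\end{equation}
Indeed, this is the ordinary chain rule for the quadratic term and for each $\sQ_\ell$. For $\int\rho g$ it follows by mollification, since $g$ is Lipschitz in space and time. We can integrate in $\ell$ because $|\dot\sQ_\ell|\le C\ell^\kappa\sR$, the integral \eqref{qdef} converges uniformly in $H^\sigma$, and $\partial_t\chi+B\cdot\nabla\chi\in L^2(t_0,t_1;H^{-\sigma})$.

For every $z\in H^\sigma$,
$$
\langle B\cdot\nabla\chi,z\rangle=(p,z)_\sigma+e\,\mm(z),\qquad e\coloneqq-\int\chi\dv B .
$$
The classical solution conserves mass, so $\int\chi^*\dv B=0$. Thus $|e|=|\int\rho\dv B|\le C\sB$.

By \eqref{chain} and Definition~\ref{def:diss}\,(i)--(ii), $\sH(t)$ is at most the integral over $(t_0,t)$ of
$$
-[w]_\sigma^2+(w,\psi)_\sigma-(p,\psi)_\sigma-e\,\mm(\psi)-\dot\Psi .
$$
This expression equals
$$
-(w-p,w-\psi)_\sigma-\langle B\cdot\nabla\chi,w\rangle-\dot\Psi+e\,\mm(w-\psi).
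$$
The first term is at most $\frac14[\psi-p]_\sigma^2$, which is controlled by \eqref{P3}. By \eqref{GT} and \eqref{P2}, the next two terms together are at most $C\big(E-\sP(\chi)+\sR+\sB\big)$. The last one is at most $C(1+|\mm(w)|)\sB$. In view of \eqref{coer}, we conclude that
$$
\sH(t)\le C\int_{t_0}^t\big(1+|\mm(w)|\big)\sH\dd t' .
$$
Since $\mm(w)\in L^2(t_0,t_1)$, Gr\"onwall's lemma gives $\sH\equiv0$. By \eqref{coer}, $\chi=\chi^*$ and $E=\sP(\chi^*)$.

It remains to identify $w$. Definition~\ref{def:diss}\,(i) shows that $w-w^*$ is constant in space. The right-hand side of \eqref{GT} now vanishes, so this constant times $\int\chi^*\dv X$ is zero for every $X$. As $\chi^*$ is not constant, $w=w^*$. This proves Theorem~\ref{thm:ws}.\qed

\appendix
\section{Two regularity statements}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Conservation of mass is immediate. Fix a time at which \eqref{CH2} holds, and let $v=u(\cdot+z)-u$. Test the difference of the translated equations with $v$. By semiconvexity,
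$$
[v]_s^2\le C_\eps\big(|z|[w]_{1-s}[v]_s+\|v\|_2^2\big).
$$
Moreover $\|v\|_2^2\le\delta[v]_s^2+C_\delta[v]_{-1}^2$ for every $\delta>0$, and $[v]_{-1}\le|z|\|u\|_2$. Hence $[v]_s\le C_\eps|z|([w]_\sigma+\|u\|_2)$, which gives $u\in L^2(0,T;H^{1+s})$.

Semiconvexity also gives $F(u)\in L^1$ and
$$
F(u(\cdot+z))-F(u)\ge\zeta v-\tfrac{C_F}2v^2 .
$$
Take $z=\pm re_i$, divide by $r$, and let $r\to0$. We obtain $\nabla F(u)=\zeta\nabla u$ in the sense of distributions. Testing \eqref{CH2} with $X\cdot\nabla u$ then yields \eqref{stress}.

Let $c=a_\eps\eps^{-2s}C_F$. The functional $J=\sE_\eps+\frac c2\|\cdot\|_2^2$, extended by $+\infty$, is convex and lower semicontinuous on $H^{-\sigma}$. It has the subgradient $w+cu\in L^2(0,T;H^\sigma)$ along $u\in W^{1,2}(0,T;H^{-\sigma})$. By the chain rule for convex functionals \cite[Lemme~3.3]{Bre}, $J(u)$ is absolutely continuous, with derivative $\langle\partial_tu,w+cu\rangle$. Subtracting $\frac{\dd}{\dd t}\frac c2\|u\|_2^2=c\langle\partial_tu,u\rangle$ gives \eqref{enid}.
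\end{proof}

\begin{proof}[Smoothness of the function $h$ in \eqref{hdef}]
Let $(x,t)$ vary near a fixed point, and split the integral by a fine partition of unity in $y$. On each patch, either the integrand is smooth, or $|\phi|\le3$ and we can use coordinates $\tilde y$ with $\tilde y_d=\phi(y,t)$.

A patch away from $x$ then contributes $\int\sgn(\phi(x,t)-\tilde y_d)k(x,t,\tilde y)\dd\tilde y$, with $k$ smooth and compactly supported in $\tilde y$. This is smooth in $(x,t)$. The same applies to the smooth part of $K$ on the patch containing $x$.

For the singular part of $K$, write $\tilde y=\tilde x+r\omega$ in polar coordinates. Its contribution is
$$
\int_{\{\omega_d<0\}}\int_0^\infty r^{-1-2s}\big(k(x,t,r,\omega)-k(x,t,r,-\omega)\big)\dd r\dd\omega ,
$$
where $k$ is smooth up to $r=0$, vanishes for large $r$, and is even in $\omega$ at $r=0$. The bracket is $r$ times a smooth function, and $2s<1$. So this term is smooth too.

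Finally, in the coordinates $\tilde y$ the ball $\{|x-y|<\delta\}$ is symmetric about $\tilde x$ up to a set of measure $O(\delta^{d+1})$, at distance of order $\delta$ from $\tilde x$. The truncated integrals therefore converge to $h$ uniformly, with error $O(\delta^{1-2s})$.
\end{proof}

\end{document}
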